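\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bOm}{\overline{\Omega}}

\title[Compactifying adjoint group schemes in a Grassmannian]{Compactifying adjoint reductive group schemes in a Grassmannian}
\author{Claude}
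\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Shang Li proved that an adjoint reductive group scheme $G$ over any base has a smooth projective equivariant compactification whose geometric fibers are the wonderful compactifications. We give a short proof. The compactification is the schematic closure of $G$ in a Grassmannian of $\mathrm{Lie}(G)\oplus\mathrm{Lie}(G)$. We compute this closure in one affine chart and show that the translates of the chart cover it. The proof works directly over the base and needs no birational group laws, Vinberg monoids, invariant theory or highest weight modules. It also shows that the closure commutes with arbitrary base change, as Li expected.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Equivariant compactifications make projective geometry available for the study of reductive groups and their torsors. Arithmetic applications require them over a general base scheme, see \cite[\S~6.2]{Ces22}. For adjoint groups, they were constructed by Li \cite[Theorem~1.1]{Li23}. The purpose of this paper is to give a short proof of Li's theorem.

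Let $G$ be an adjoint reductive group scheme over a scheme $S$. Its Lie algebra $\fg$ is a vector bundle of some locally constant rank $n$. Let $\Gr$ be the Grassmannian of rank $n$ subbundles of $\fg\oplus\fg$, on which $G\times_SG$ acts through $\Ad\times\Ad$. The morphism
\[
\iota\colon G\longrightarrow\Gr,\qquad g\longmapsto\{(\Ad(g)x,\,x)\mid x\in\fg\},
\]
is equivariant for the action $(g_1,g_2)\cdot g=g_1gg_2^{-1}$ on $G$. We define $\cX\subset\Gr$ to be its schematic image.

\begin{theorem}\label{main}
(Proved in Section~\ref{secgeneral}).
\begin{itemize}
\item[(1)] The scheme $\cX$ is smooth and projective over $S$ and is stable under $G\times_SG$. The morphism $\iota\colon G\to\cX$ is an equivariant open immersion with schematically dense image.
\item[(2)] The formation of $\cX$ commutes with every base change. For every geometric point $\bar s$ of $S$, the embedding $G_{\bar s}\subset\cX_{\bar s}$ is the wonderful compactification.
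\item[(3)] The boundary $\cX\setminus G$ is the support of a canonical relative effective Cartier divisor $D$ with $S$-relative normal crossings. If $G$ is split of rank $l$, then $D$ is the sum of $l$ divisors that are smooth over $S$ and stable under $G\times_SG$.
\end{itemize}
\end{theorem}

In \cite[Theorem~1.1]{Li23} the boundary is called smooth. This refers to its components in the split case, as in (3) and in \cite[Proposition~5.5]{Li23}; the divisor $D$ itself is singular where two components meet. The base change assertion in (2) confirms, for the Grassmannian embedding, the expectation of \cite[Remark~4.16]{Li23}.

\subsection{Classical wonderful compactifications and their integral models}
Over an algebraically closed field, the wonderful compactification is due to De Concini and Procesi \cite{DP83} and, in positive characteristic, to Strickland \cite{Str87}. They take the closure of $G$ in $\mathbb{P}(\mathrm{End}(V))$ for a suitable highest weight module $V$ of the simply connected cover. Integral models were studied by Faltings \cite{Fal97}, by De Concini and Springer \cite{DS99}, by Gabber (unpublished, see \cite[\S~1.1]{Li23}), and by Bao and Song \cite{BS25}, who use dual canonical bases.

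We know of two earlier constructions for an arbitrary adjoint group over an arbitrary base. Li \cite{Li23} defines a rational action on an affine space, forms a quotient sheaf by the Artin--Weil method, and proves in turn that it is an algebraic space, a scheme, proper and projective. Nath \cite[Theorem~1.3]{Nat26} builds the Vinberg monoid over the base and takes a geometric invariant theory quotient. Both then descend from the split case. Nath's method also applies to non-adjoint groups, which we do not treat; see \cite[Appendix~A]{BrSc26} for a refinement.

\subsection{The proof of Theorem~\ref{main}}
With our definition, $\cX$ is a projective scheme with a group action from the start. The difficulty is that the fibers of a schematic closure may be too large or nonreduced. Two steps rule this out.

\subsubsection{Split case}
First, the intersection of $\cX$ with one standard affine chart of $\Gr$ is an affine space (Proposition~\ref{chart}). Its coordinates are recovered from those of the chart by solving a triangular system. Because $G$ is adjoint, the diagonal entries can be taken to be $\pm1$, so no characteristic is exceptional.

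Second, the translates of this affine space cover $\cX$ (Proposition~\ref{cover}). For this it is enough to have a Cartan decomposition after enlarging a valuation ring. We deduce that in a few lines from the properness of the flag scheme.

\subsubsection{Non-split case}
Both $\cX$ and $D$ are defined without any choice, so we only have to check their properties on an étale cover that splits $G$. There is no descent datum to construct, and we never reduce to $\Spec(\mathbb{Z})$ or to a noetherian base.

\subsubsection{Origin of the ideas}
The Grassmannian embedding goes back to Demazure. It is treated in characteristic zero in \cite[\S~6]{DP83}, and is recalled over a field in \cite[\S~3.1]{Li25}. Working with a big cell and its translates is the method of \cite{DP83} and \cite{Str87}. Li and Nath both use the Cartan decomposition \cite{IM65,AHH21} to prove properness, and our covering argument follows theirs. Lemma~\ref{cartan} combines the usual proof of the Iwasawa decomposition with generic translates, a device familiar from the theory of invariant valuations \cite{LV83}. Describing the boundary by vector fields comes from the theory of logarithmic tangent bundles \cite{BB96,Hur15}. What we add is that, in the Grassmannian, these ideas give the theorem over any base by direct calculation. The classical theory is used only to recognize the fibers, in Proposition~\ref{classical}.

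\subsection{Notation and conventions}
Products are taken over $S$, and $e$ is the identity section. For relative normal crossings we follow \cite[exposé~XIII, 2.1]{SGA1}: étale locally, the divisor is a sum of effective Cartier divisors, any $r$ of which meet in an $S$-smooth subscheme of codimension $r$. We use three general facts.
\begin{itemize}
\item[(S1)] The schematic image $Z$ of a quasi-compact morphism $f\colon Y\to P$ commutes with flat base change on $P$. Each point of $Z$ is the image of the closed point under some $\Spec(R)\to Z$, where $R$ is a valuation ring and the restriction to its fraction field lifts to $Y$ \cite[081I, 02JQ]{Stacks}.
\item[(S2)] An open subscheme of a smooth $S$-scheme that is dense in every fiber is schematically dense \cite[11.10.10]{EGAIV3}.
\item[(S3)] If $Y\to Z$ is a smooth surjective $S$-morphism and $Y$ is smooth over $S$, then so is $Z$ \cite[05B5]{Stacks}.
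\end{itemize}
In (S1), replacing $Y$ by a schematically dense open subscheme does not change $Z$. If $f$ is equivariant under a flat $S$-group $H$, then $Z$ is $H$-stable, because $H\times Z$ is the schematic image of $H\times Y\to H\times P$.

\section{Recollection of split groups and wonderful compactifications}

In this section we state the standard results on which the proof relies.

\subsection{The group setup}\label{setup}
Since $G$ is adjoint, $\Ad\colon G\to\GL(\fg)$ is a closed immersion \cite[Proposition~3.3.8, Theorem~5.3.5]{Con14}. Étale locally on $S$, the group $G$ is split \cite[exposé~XXII, 2.3]{SGA3}.

When $G$ is split, we fix a split maximal torus $T$ and opposite Borel subgroups $B^\pm=TU^\pm$. The Lie algebras of $T$, $B^\pm$, $U^\pm$ are $\ft$, $\fb^\pm$, $\fu^\pm$. We write $\Psi^+\subset\Psi$ for the positive roots and the roots, and $\alpha_1,\dots,\alpha_l$ for the simple roots. The following facts can be found in \cite[exposé~XXII]{SGA3} or \cite[\S\S~5.1--5.2]{Con14}.
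\begin{itemize}
\item[(G1)] We have $\fg=\ft\oplus\bigoplus_{\beta\in\Psi}\cO_Se_\beta$. There are homomorphisms $p_\beta\colon\mathbb{G}_a\to G$ with $dp_\beta(1)=e_\beta$ and $tp_\beta(x)t^{-1}=p_\beta(\beta(t)x)$ for points $t$ of $T$. The product of the $p_{\pm\beta}$ for $\beta\in\Psi^+$, in a fixed order, is an isomorphism from an affine space onto $U^\pm$. Multiplication identifies $\Omega:=U^-\times T\times U^+$ with an open subscheme of $G$.
\item[(G2)] The simple roots form a basis of the character lattice $X^*(T)$, since $G$ is adjoint. Every root is conjugate to a simple root under the Weyl group $W$, and every element of $W$ has a representative in $G(S)$ normalizing $T$.
\item[(G3)] The quotients $G/B^+$ and $B^-\backslash G$ are proper $S$-schemes. They contain $U^-$ and $U^+$, respectively, as open subschemes.
\end{itemize}
Let $z_1,\dots,z_l$ be the coordinates of $\mathbb{A}^l$. By (G2), setting $z_i=\alpha_i(t)^{-1}$ identifies $\Omega$ with the open subscheme where $z_1\cdots z_l$ is invertible in
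\[
\bOm:=U^-\times\mathbb{A}^l\times U^+\cong\mathbb{A}^n.
\]
By (S2), $\Omega$ is schematically dense in both $G$ and $\bOm$.

\subsection{Big cells of wonderful compactifications}\label{recall}
Suppose that $S=\Spec(k)$ with $k$ an algebraically closed field. The wonderful compactification $X$ is a projective $(G\times G)$-variety that contains $G$ equivariantly as a dense open subvariety. The inclusion $\Omega\subset G$ extends to an open immersion $\bOm\to X$, and $X$ is the union of the $(G\times G)(k)$-translates of $\bOm$. See \cite[Proposition~6.1.7, Theorem~6.1.8 and its proof]{BK05}.

\section{Big cells in the Grassmannian}

In this section we identify $\bOm$ with an open subscheme of $\cX$.

\subsection{The setup}\label{formal}
The morphism $\iota$ is affine, hence quasi-compact, so $\cX$ is stable under $G\times G$. It is projective over $S$ because $\Gr$ is. Taking graphs identifies $\GL(\fg)$ with the open subscheme of $\Gr$ where both projections to $\fg$ are isomorphisms. As $G$ is closed in $\GL(\fg)$, (S1) gives $\cX\cap\GL(\fg)=G$. Thus $G$ is open and schematically dense in $\cX$. All this holds for any adjoint $G$.

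\emph{From here until Section~\ref{secgeneral}, we assume that $G$ is split.} Put
\[
\fc:=\fu^-\oplus\fb^+\subset\fg\oplus\fg,
\]
and let $A\subset\Gr$ be the open subscheme of complements of $\fc$. It is affine over $S$. It is stable under $U^-\times B^+$, because $\fc$ is the Lie algebra of that group.

For $\beta=\sum m_i\alpha_i\in\Psi^+$ and a point $z$ of $\mathbb{A}^l$, write $z^\beta:=\prod z_i^{m_i}$. Let $L_z\subset\fg\oplus\fg$ be spanned by
\[
(h,h),\qquad(e_\beta,\,z^\beta e_\beta),\qquad(z^\beta e_{-\beta},\,e_{-\beta})\qquad\qquad(h\in\ft,\ \beta\in\Psi^+).
\]
Modulo $\fc$ these vectors are $(h,0)$, $(e_\beta,0)$ and $(0,e_{-\beta})$, so $L_z$ is a point of $A$. If $z$ comes from a point $t$ of $T$, then $z^\beta=\beta(t)^{-1}$ and $L_z=\iota(t)$. Therefore the morphism
\[
\varphi\colon\bOm\longrightarrow A,\qquad(u^-,z,u^+)\longmapsto\bigl(u^-,(u^+)^{-1}\bigr)\cdot L_z,
\]
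agrees with $\iota$ on $\Omega$.

\subsection{The big cell}
We first recover a point of $U^\pm$ from its effect on $\ft$.

\begin{lemma}\label{triangular}
Let $u=\prod_{\gamma\in\Psi^+}p_\gamma(x_\gamma)$, where the $x_\gamma$ are indeterminates. For $h\in\ft$, the vector $\Ad(u)h-h$ lies in $\fu^+\otimes\cO_S[x_\gamma]$. As $h$ varies, its coordinates generate the $\cO_S$-algebra $\cO_S[x_\gamma]$. The analogous statement holds for $U^-$.
\end{lemma}

\begin{proof}
Since $T$ fixes $h$, we have $\Ad(tut^{-1})h=\Ad(t)\Ad(u)h$. So the coefficient of a monomial $\prod x_\gamma^{m_\gamma}$ in $\Ad(u)h$ has weight $\sum m_\gamma\gamma$. This gives the first assertion. It also shows that the $e_\beta$-coordinate of $\Ad(u)h$ has the form
\[
c\,x_\beta+(\text{a polynomial in the $x_\gamma$ with $\gamma$ of smaller height than $\beta$}).
\]
Differentiating $p_\beta(x)\,t\,p_\beta(x)^{-1}=p_\beta\bigl((1-\beta(t))x\bigr)\,t$ at $t=e$ gives $c=-d\beta(h)$. By (G2), $\beta$ belongs to a basis of $X^*(T)$, so we can choose $h$ with $d\beta(h)=1$. By induction on the height, every $x_\beta$ lies in the algebra generated by the coordinates. For $U^-$, replace $\Psi^+$ by $-\Psi^+$.
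\end{proof}

\begin{proposition}\label{chart}
The morphism $\varphi$ is an isomorphism from $\bOm$ onto $\cX\cap A$.
\end{proposition}

\begin{proof}
We may assume that $S$ is affine. Let $E$ be the coordinate ring of $\bOm$, and let $\Lambda\subset E$ be the image of the coordinate ring of $A$. Let $(u^-,z,u^+)\in\bOm(E)$ be the universal point. Its image $L$ under $\varphi$ lies in $A(\Lambda)\subset A(E)$. Concretely, for each $w\in\fg\oplus\fg$, the unique element of $L$ congruent to $w$ modulo $\fc$ has coordinates in $\Lambda$.

For $w=(h,h)$ with $h\in\ft$, this element is
\[
\bigl(\Ad(u^-)h,\ \Ad(u^+)^{-1}h\bigr).
\]
Lemma~\ref{triangular} now shows that $u^-$ and $(u^+)^{-1}$ are $\Lambda$-points. Hence $L_z=\bigl((u^-)^{-1},u^+\bigr)\cdot L$ also lies in $A(\Lambda)$. The element of $L_z$ congruent to $(e_{\alpha_i},0)$ is $(e_{\alpha_i},z_ie_{\alpha_i})$, so $z_i\in\Lambda$. Thus $\Lambda=E$, that is, $\varphi$ is a closed immersion.

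Since $\Omega$ is schematically dense in $G$, (S1) shows that $\cX\cap A$ is the schematic image of $\Omega\to A$. Since $\Omega$ is schematically dense in $\bOm$, this image is $\varphi(\bOm)$.
\end{proof}

From now on we regard $\bOm$ as an open subscheme of $\cX$.

\section{Compactification in the split case}

In this section we show that the translates of $\bOm$ cover $\cX$, and we compare $\cX$ with the classical compactification.

\subsection{Translates of the big cell}
We need the following weak form of the Cartan decomposition.

\begin{lemma}\label{cartan}
Let $R$ be a valuation ring over $S$ with fraction field $K$, and let $g\in G(K)$. There is a valuation ring $R'$ dominating $R$, with fraction field $K'$, such that
\[
g=g_1tg_2^{-1}\quad\text{with}\quad g_1,g_2\in G(R'),\quad t\in T(K'),\quad\alpha_i(t)^{-1}\in R'\ \text{ for all } i.
\]
\end{lemma}

\begin{proof}
Let $v$ be the valuation and $\kappa$ the residue field. For a tuple $x$ of indeterminates, extend $v$ to $K(x)$ by giving a polynomial the least valuation of its coefficients. The ring $R(x)$ of this Gauss valuation has residue field $\kappa(x)$ \cite[chapitre~VI, \S~10, no.~1]{Bou}. Take two $n$-tuples $x,y$ and put $R':=R(x,y)$. The indeterminates are units, so they are the coordinates of two points $a\in\Omega(R(x))$ and $b\in\Omega(R(y))$ of $\Omega\subset\mathbb{A}^n$.

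Since $G/B^+$ is proper, its $K(y)$-point $gbB^+$ extends to an $R(y)$-point $q$. The reduction $\bar q$ is defined over $\kappa(y)$. The points of $G_{\kappa(y)}$ that move $\bar q$ into $U^-\subset G/B^+$ form a nonempty open subset. The reduction $\bar a\colon\Spec(\kappa(x,y))\to G_{\kappa(y)}$ is the generic point, so it lies in this subset. Hence $aq\colon\Spec(R')\to G/B^+$ sends the closed point into $U^-$, and therefore factors through $U^-$. This means that
\[
agb\in U^-(R')\,B^+(K').
\]
The same argument, for the $K(x)$-point $B^-ag$ of $B^-\backslash G$ and right translation by $b$, gives $agb\in B^-(K')\,U^+(R')$. Factorization in $\Omega$ is unique, so $agb=u^-tu^+$ with $u^\pm\in U^\pm(R')$ and $t\in T(K')$. Thus $g\in G(R')\,t\,G(R')$.

By (G2), we may replace $t$ by any of its finitely many $W$-conjugates. Let $\delta$ be the sum of the positive roots, and choose a conjugate for which $v(\delta(t))$ is least. The $i$-th simple reflection sends $\delta$ to $\delta-2\alpha_i$, so minimality gives $v(\alpha_i(t))\leq0$.
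\end{proof}

\begin{proposition}\label{cover}
The action morphism $\mu\colon G\times G\times\bOm\to\cX$ is smooth and surjective. Consequently $\cX$ is smooth over $S$, and $G$ is dense in every fiber of $\cX$.
\end{proposition}

\begin{proof}
The action $G\times G\times\cX\to\cX$ differs from the projection by an automorphism of the source. So it is smooth, and so is its restriction $\mu$ to an open subscheme.

Let $p\in\cX$. By (S1), there are a valuation ring $R$ with fraction field $K$ and a point $\xi\in\cX(R)$ that sends the closed point to $p$ and restricts to some $g\in G(K)$. Write $g=g_1tg_2^{-1}$ as in Lemma~\ref{cartan}. Then $z:=(\alpha_i(t)^{-1})_i$ lies in $\mathbb{A}^l(R')$. The $R'$-points $\xi$ and $(g_1,g_2)\cdot L_z$ of the separated $S$-scheme $\cX$ agree over $K'$, so they are equal. Hence $p$ is in the image of $\mu$.

Now $\cX$ is smooth by (S3). Its fibers are images of irreducible schemes, so the open subscheme $G$ is dense in each of them.
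\end{proof}

\subsection{Relation with wonderful compactifications}

\begin{proposition}\label{classical}
If $S=\Spec(k)$ with $k$ an algebraically closed field, the identity of $G$ extends to an equivariant isomorphism from $\cX$ onto the wonderful compactification $X$.
\end{proposition}

\begin{proof}
The identity of $G$ defines mutually inverse equivariant rational maps between the varieties $\cX$ and $X$. Their domains of definition are stable under $(G\times G)(k)$. By Proposition~\ref{chart} and \S~\ref{recall}, both domains contain $\bOm$. By Proposition~\ref{cover} and \S~\ref{recall}, both maps are therefore defined everywhere.
\end{proof}

\section{Divisors}\label{secdiv}

In this section we give the boundary a scheme structure and find its components. The definition uses the smoothness of $\cX$, but not the splitting of $G$.

Let $\cL\subset(\fg\oplus\fg)\otimes\cO_\cX$ be the tautological subbundle, and let $\mathcal{Q}$ be the quotient. Differentiating the action gives a map from $(\fg\oplus\fg)\otimes\cO_\cX$ to the tangent bundle $\mathcal{T}_{\cX/S}$. At a point $g$ of $G$, it sends $(x,y)$ to the right translate of $x-\Ad(g)y$ by $g$. So it kills $\cL$ over $G$, and hence everywhere by schematic density. We obtain an equivariant map of vector bundles of rank $n$,
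\[
\theta\colon\mathcal{Q}\longrightarrow\mathcal{T}_{\cX/S}.
\]
We define $D\subset\cX$ to be the zero scheme of $\det\theta$. It is stable under $G\times G$.

\begin{proposition}\label{boundary}
We have $\cX\setminus D=G$ and $D=D_1+\dots+D_l$, where the $D_i$ are $(G\times G)$-stable relative effective Cartier divisors. Any $r$ of them meet in an $S$-smooth subscheme of codimension $r$.
\end{proposition}

\begin{proof}
Over $\bOm$ we have $\mathcal{Q}=\fc\otimes\cO_{\bOm}$, so $\theta$ is the derivative of the action of $U^-\times B^+$ on $\bOm=U^-\times\mathbb{A}^l\times U^+$. The groups $U^-\times e$ and $e\times U^+$ act by translations on the first and third factors. Their Lie algebras therefore give frames of the tangent bundles of these factors. A point $s$ of $T$ acts by
\[
(e,s)\cdot(u^-,z,u^+)=\bigl(u^-,\,(\alpha_i(s)z_i)_i,\,su^+s^{-1}\bigr),
\]
as one checks on $\Omega$. So the basis of $0\oplus\ft$ dual to the $d\alpha_i$ maps to the fields $z_i\,\partial/\partial z_i$, modulo fields tangent to the third factor. It follows that $D\cap\bOm$ is defined by $z_1\cdots z_l=0$.

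Let $Z_i\subset\bOm$ be defined by $z_i=0$, and let $D_i\subset D$ be the schematic image of $\mu\colon G\times G\times Z_i\to D$. It is stable under $G\times G$. The locus $Z_i^\circ\subset Z_i$ where $\prod_{j\neq i}z_j$ is invertible is an open subscheme of $D$. Its preimage in $G\times G\times Z_i$ is open and contains $e\times e\times Z_i^\circ$, so it is schematically dense by (S2). Hence $D_i$ is the schematic closure of $Z_i^\circ$, and $D_i\cap\bOm=Z_i$.

By stability, $\mu^{-1}(D)$ and $\mu^{-1}(D_i)$ are defined in $G\times G\times\bOm$ by $z_1\cdots z_l$ and by $z_i$, respectively. As $\mu$ is surjective, we get $\cX\setminus D=\mu(G\times G\times\Omega)=G$. The other assertions are clear after pullback by the smooth surjection $\mu$. They hold on $\cX$ by faithful flatness and (S3).
\end{proof}

\section{The general case}\label{secgeneral}

We now drop the assumption that $G$ is split.

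\begin{proof}[Proof of Theorem~\ref{main}]
By (S1), the formation of $\cX$ commutes with étale base change, and $G$ is split étale locally. So Proposition~\ref{cover} shows that $\cX$ is smooth over $S$ and that $G$ is dense in every fiber. Together with the first paragraph of \S~\ref{formal}, this proves (1).

Let $S'\to S$ be any morphism. By (S2), $G_{S'}$ is schematically dense in the closed subscheme $\cX_{S'}$ of $\Gr_{S'}$. Hence $\cX_{S'}$ is the schematic image of $\iota_{S'}$. Taking for $S'$ a geometric point and applying Proposition~\ref{classical}, we get (2).

Since $\cX$ is smooth, the definition of $D$ in Section~\ref{secdiv} applies over $S$, and it commutes with base change. The first assertion of (3) is étale local on $S$, so (3) follows from Proposition~\ref{boundary}.
\end{proof}

\end{document}
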